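\documentclass{amsart}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\scal}{\mathrm{scal}}
\newcommand{\Hess}{\mathrm{Hess}}
\newcommand{\divf}{\mathrm{div}_f}
\newcommand{\Rr}{\mathring{R}}

\begin{document}
\title[Shrinking Solitons and Newton's Inequality]{On Shrinking Ricci Solitons
and Newton's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Petersen and Wylie that
a complete shrinking gradient soliton with vanishing Weyl tensor and Ricci
tensor in weighted $L^2$ is a finite quotient of $\mathbb{R}^n$,
$S^{n-1}\times\mathbb{R}$, or $S^n$. The proof covers all $n\geq 3$. It combines
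an integration by parts with Newton's inequality for the eigenvalues of
$\frac{\scal}{n-1}g-\Ric$.
\end{abstract}

\maketitle

\section{Introduction}

A shrinking gradient Ricci soliton $(M,g,f)$ consists of a connected Riemannian
manifold and a smooth function for which
\begin{equation*}
\Ric+\Hess f=\lambda g
\end{equation*}
with a constant $\lambda>0$. Its natural measure is
$dm=e^{-f}d\mathrm{vol}_g$.

The classification of these spaces began with Hamilton's work on surfaces
\cite{Hamilton88}. In dimension $3$ it is due to Ivey \cite{Ivey}, Perelman
\cite{Perelman}, Ni and Wallach \cite{NW}, and Cao, Chen, and Zhu \cite{CCZ}.
Since the Weyl tensor $W$ is always zero when $n=3$, the following theorem
concerns both that case and its conformally flat analogue in higher dimensions.

\begin{theorem}[Petersen--Wylie \cite{PW}]
\label{main}
A complete shrinking gradient Ricci soliton $(M^n,g,f)$ with $n\geq 3$, $W=0$,
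and $\int_M|\Ric|^2\,dm<\infty$ is a finite quotient of $\mathbb{R}^n$,
$S^{n-1}\times\mathbb{R}$, or $S^n$.
\end{theorem}

Several proofs are known. Petersen and Wylie, extending the compact case
treated in \cite{ENM}, work with the smallest Ricci eigenvalue. This function
need not be smooth, so they use barriers and a Liouville theorem proved by heat
kernel smoothing. Zhang \cite{Zhang} uses a local Hamilton--Ivey estimate and
needs no integral hypothesis. For $n\geq4$ there is also the route of
\cite{CWZ,FG,MS}. It depends on the vanishing of the Cotton tensor, which is not
known in advance when $n=3$.

Closest to the present proof is that of Ni and Wallach \cite{NW}, who assume
$\Ric\geq0$ and a bound on the growth of curvature. Following Hamilton
\cite{Hamilton82} and Huisken \cite{Huisken}, they study $|\Ric|^2/\scal^2$.
They justify their integrations with Shi's estimates and use Lagrange
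multipliers to show that the quartic
\begin{equation}
P=|\Ric|^4-\scal\cdot R_{ijkl}R_{ik}R_{jl} \label{P}
\end{equation}
is nonnegative. Catino \cite{Catino} instead expands $P$ in terms of the
traceless Ricci tensor, applies Okumura's cubic inequality \cite{Okumura}, and
invokes the Liouville theorem of \cite{PW}. Wu, Wu, and Wylie \cite{WWW} noticed
that the hypothesis $\Ric\geq0$ disappears from his argument if one works with
$|\Ric|/\scal$.

We keep the division by $\scal$ and the quartic $P$ from these papers, and
simplify both the algebra and the analysis. For the algebra, we show that when
$W=0$
\begin{equation}
P=n^2(n-1)^2\left(p_2^2-p_1p_3\right), \label{PNewton}
\end{equation}
where the $p_k$ are the elementary symmetric means of the eigenvalues of
$\frac{\scal}{n-1}g-\Ric$. No expansion of $P$ is needed to see this. Thus
$P\geq0$ is exactly Newton's inequality, and its two equality cases are the
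sphere and the cylinder. We have not seen (\ref{PNewton}) in the literature. For
the analysis, we work with the tensor $\Ric/\scal$ itself and not with its norm
or eigenvalues. One integration by parts then gives, for any cut-off function
$\eta$,
\begin{equation}
\int_M\left(\scal^2\left|\nabla\left(\eta\,\frac{\Ric}{\scal}\right)\right|^2
+\frac{2\eta^2P}{\scal}\right)dm=\int_M|\nabla\eta|^2|\Ric|^2\,dm. \label{key}
\end{equation}
The hypothesis of Theorem \ref{main} makes the right side tend to zero, so
$\Ric/\scal$ is parallel and $P=0$.

No result about solitons or the Ricci flow is quoted in the proof. In particular
it uses no Liouville theorem, no tensor maximum principle, and no estimate on
the growth of $f$, volume, or curvature. Beyond the basic curvature identities
we need only Hopf's strong maximum principle, the theorems of de Rham, Schur,
and Myers, and the classification of simply connected space forms.

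Section 2 contains the pointwise formulas, including (\ref{PNewton}). In Section
3 we prove (\ref{key}) and the theorem. When $n=3$ a surface may split off, and
the appendix shows that it is round.

\section{The $f$-Laplacian of the Ricci Tensor}

We compute in orthonormal frames and sum over repeated indices. Signs are chosen
so that $R_{jk}=R_{ijik}$ is the Ricci tensor and
$[\nabla_i,\nabla_j]\omega_k=R_{ijkl}\omega_l$. Put $D_i=\nabla_i-f_i$, so that
$\divf X=D_iX_i$ and $\Delta_f=D_i\nabla_i$. If $X$ is a compactly supported
Lipschitz vector field, then $\int_M\divf X\,dm=0$. Curvature acts on symmetric
$2$-tensors by the self-adjoint map
\begin{equation*}
(\Rr U)_{jk}=R_{jikl}U_{il},\qquad\text{for which}\quad \Rr g=\Ric.
\end{equation*}

The following formulas are well known, see e.g.\ \cite{ENM,PW}. We include their
derivation.

\begin{lemma}
On a gradient Ricci soliton of any dimension $\divf\Ric=0$ and
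\begin{align}
\nabla\scal&=2\Ric(\nabla f), \label{grad}\\
\Delta_f\Ric&=2\lambda\Ric-2\Rr\Ric, \label{ric}\\
\Delta_f\scal&=2\lambda\,\scal-2|\Ric|^2. \label{scal}
\end{align}
\end{lemma}

\begin{proof}
Differentiating $R_{jk}=\lambda\delta_{jk}-f_{jk}$ gives
\begin{equation}
\nabla_iR_{jk}-\nabla_jR_{ik}=-R_{ijkl}f_l. \label{curl}
\end{equation}
The contracted Bianchi identity therefore reads
$\nabla_iR_{ijkl}=\nabla_kR_{jl}-\nabla_lR_{jk}=R_{ijkl}f_i$. In other words
$D_iR_{ijkl}=0$, and by tracing $D_iR_{ik}=0$. As
$2\nabla_iR_{ik}=\nabla_k\scal$, this proves (\ref{grad}). Now apply $D_i$ to
(\ref{curl}) and use that these two divergences vanish:
\begin{align*}
\Delta_fR_{jk}&=D_i\nabla_jR_{ik}-R_{ijkl}f_{il}\\
&=[\nabla_i,\nabla_j]R_{ik}+f_{ij}R_{ik}-R_{ijkl}f_{il}\\
&=(R_{ij}+f_{ij})R_{ik}+R_{ijkl}(R_{il}-f_{il})\\
&=\lambda R_{jk}-\bigl(\Rr(2\Ric-\lambda g)\bigr)_{jk}.
\end{align*}
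This is (\ref{ric}), and (\ref{scal}) is its trace.
\end{proof}

Where $\scal>0$ we set $A=\Ric/\scal$. Then
$\scal^2\,\nabla A=\scal\,\nabla\Ric-d\,\scal\otimes\Ric$, so
\begin{equation*}
D_i(\scal^2\,\nabla_iA)=\scal\,\Delta_f\Ric-(\Delta_f\scal)\Ric
=2|\Ric|^2\Ric-2\,\scal\,\Rr\Ric.
\end{equation*}
Taking the inner product with $A$ produces the quartic (\ref{P}):
\begin{equation}
\left\langle D_i(\scal^2\,\nabla_iA),A\right\rangle=\frac{2P}{\scal}. \label{A}
\end{equation}

To find the sign of $P$ we recall Newton's inequality and its classical proof
(see \cite{HLP}). Given real numbers $t_1,\dots,t_n$ with $n\geq3$, let $p_k$ be
the average of the products of $k$ of them with distinct indices.

\begin{lemma}[Newton]
\label{Newton}
We have $p_2^2\geq p_1p_3$. If equality holds, then either all the $t_i$ are
equal or at most one of them is nonzero.
\end{lemma}

\begin{proof}
Suppose a polynomial $q$ has only real roots. By Rolle's theorem and a count of
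degrees, the roots of $q'$ are the multiple roots of $q$, with multiplicities
lowered by one, together with one simple root between each two consecutive
distinct roots of $q$.

The $(n-3)$rd derivative of $q(x)=\prod_i(x-t_i)$ is a multiple of
$x^3-3p_1x^2+3p_2x-p_3$. So this cubic has real roots $a,b,c$, and
\begin{align*}
18\left(p_2^2-p_1p_3\right)&=2(ab+bc+ca)^2-6abc(a+b+c)\\
&=(ab-bc)^2+(bc-ca)^2+(ca-ab)^2\geq0.
\end{align*}
Equality forces $a=b=c$, or else two of $a,b,c$ vanish. By the first paragraph,
$q$ then has a root of multiplicity $n$, or has $0$ as a root of multiplicity at
least $n-1$.
\end{proof}

Now assume $W=0$ and $n\geq3$. At a given point choose an orthonormal basis with
$\Ric(E_i)=\rho_iE_i$, and let
\begin{equation*}
T=\frac{\scal}{n-1}\,g-\Ric.
\end{equation*}
Its eigenvalues $t_i=\frac{\scal}{n-1}-\rho_i$ add up to $\frac{\scal}{n-1}$. So
for $i\neq j$ the Weyl decomposition gives
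\begin{equation}
\sec(E_i,E_j)=\frac{1}{n-2}\left(\rho_i+\rho_j-\frac{\scal}{n-1}\right)
=\frac{1}{n-2}\sum_{l\neq i,j}t_l. \label{sec}
\end{equation}

\begin{lemma}
\label{algebra}
If $W=0$ and $n\geq3$, then (\ref{PNewton}) holds, and hence $P\geq0$. At a
point where $P=0$ and $\scal>0$, the eigenvalues of $A$ are
$\left(\frac1n,\dots,\frac1n\right)$ or
$\left(0,\frac1{n-1},\dots,\frac1{n-1}\right)$.
\end{lemma}

\begin{proof}
Consider the symmetric bilinear form $B(U,V)=\langle\Rr U,V\rangle$. Since
$B(g,g)=\scal$ and $B(g,\Ric)=|\Ric|^2$, we see that $-P$ is the Gram
determinant of the pair $g,\Ric$ with respect to $B$. The pair $g,T$ arises by a
linear substitution of determinant $-1$, so it has the same Gram determinant:
\begin{equation*}
P=B(g,T)^2-B(g,g)B(T,T).
\end{equation*}
If $U$ and $V$ are diagonal in the basis $E_i$, with entries $u_i$ and $v_i$,
then by (\ref{sec})
\begin{equation*}
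B(U,V)=\sum_{i\neq j}\sec(E_i,E_j)u_iv_j
=\frac{1}{n-2}\sum_{i,j,l\ \mathrm{distinct}}u_iv_jt_l.
\end{equation*}
The last sum has $n(n-1)(n-2)$ terms. Thus $B(g,g)$, $B(g,T)$, $B(T,T)$ are
$n(n-1)$ times $p_1$, $p_2$, $p_3$, which proves (\ref{PNewton}). The rest
follows from Lemma \ref{Newton}. Indeed, if all $t_i$ agree then so do all
$\rho_i$. If only $t_1$ is nonzero, then $t_1=\frac{\scal}{n-1}$, so $\rho_1=0$
and $\rho_i=\frac{\scal}{n-1}$ for $i>1$.
\end{proof}

\begin{remark}
For $n=3$ the $t_i$ are the principal sectional curvatures, and the sum of
squares in Lemma \ref{Newton} is Hamilton's expression for $P$ (see
\cite{Hamilton82,NW}). In effect, Rolle's theorem reduces every dimension to
this one.
\end{remark}

\section{Shrinkers}

Let $(M,g,f)$ be as in Theorem \ref{main}. Fix $o\in M$. For $r\geq1$,
completeness provides a compactly supported Lipschitz function
$\eta:M\to[0,1]$ with $\eta=1$ on $B(o,r)$ and $|\nabla\eta|\leq1/r$. For any
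locally Lipschitz function or tensor $U$ we have, almost everywhere,
\begin{equation}
\left\langle\nabla U,\nabla(\eta^2U)\right\rangle
=|\nabla(\eta U)|^2-|\nabla\eta|^2|U|^2. \label{square}
\end{equation}

First we check the known fact (cf.\ \cite{PW}) that one may divide by $\scal$.

\begin{lemma}
\label{positive}
Either $M$ is flat or $\scal>0$ everywhere.
\end{lemma}

\begin{proof}
Let $v=\min\{\scal,0\}$. By (\ref{scal}), $v\,\Delta_f\scal\geq2\lambda v^2$.
Integrating by parts and using (\ref{square}),
\begin{equation*}
2\lambda\int_M\eta^2v^2\,dm
\leq-\int_M\left\langle\nabla v,\nabla(\eta^2v)\right\rangle dm
\leq\int_M|\nabla\eta|^2v^2\,dm\leq\frac{n}{r^2}\int_M|\Ric|^2\,dm.
\end{equation*}
Letting $r\to\infty$ gives $\scal\geq0$. As
$\Delta_f\scal\leq2\lambda\,\scal$, the strong maximum principle shows that
$\scal>0$ or $\scal\equiv0$. In the second case $\Ric=0$ by (\ref{scal}), and
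$M$ is flat because $W=0$.
\end{proof}

The next step is a tensor version of a standard argument for the quotient of two
solutions of a Schr\"odinger equation. For functions on weighted manifolds see
e.g.\ \cite[Theorem A]{Espinar}.

\begin{proposition}
\label{parallel}
If $M$ is not flat, then $A$ is parallel and $P=0$.
\end{proposition}

\begin{proof}
Multiply (\ref{A}) by $\eta^2$, integrate by parts, and use (\ref{square}):
\begin{align*}
\int_M\frac{2\eta^2P}{\scal}\,dm
&=-\int_M\scal^2\left\langle\nabla A,\nabla(\eta^2A)\right\rangle dm\\
&=\int_M\left(|\nabla\eta|^2|\Ric|^2-\scal^2|\nabla(\eta A)|^2\right)dm.
\end{align*}
This is (\ref{key}). Since $P\geq0$ by Lemma \ref{algebra}, it follows that
\begin{equation*}
\int_{B(o,r)}\left(\scal^2|\nabla A|^2+\frac{2P}{\scal}\right)dm
\leq\frac{1}{r^2}\int_M|\Ric|^2\,dm.
\end{equation*}
Both terms on the left are nonnegative, and we let $r\to\infty$.
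\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lift $g$ and $f$ to the universal cover $\tilde M$. If $M$ is flat, then
$\tilde M=\mathbb{R}^n$. Otherwise $A$ is parallel, so its eigenvalues are
constant, and Lemma \ref{algebra} leaves two possibilities.

If the eigenvalues are all $\frac1n$, then by (\ref{sec}) all sectional
curvatures at a point equal $\frac{\scal}{n(n-1)}>0$. By Schur's theorem
$\tilde M$ is a round sphere.

In the other case $\ker A$ is a parallel line field, and de Rham's theorem gives
$\tilde M=N^{n-1}\times\mathbb{R}$ with $N$ complete and simply connected. By
(\ref{sec}) all sectional curvatures of $N$ at a point equal
$\frac{\scal}{(n-1)(n-2)}>0$. When $n\geq4$, Schur's theorem shows that $N$ is a
round sphere. When $n=3$, the restriction of $f$ to the totally geodesic surface
$N\times\{0\}$ makes $N$ a shrinking soliton, and $N$ is round by Proposition
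\ref{surface}.

In each case $\tilde M$ is the product of a compact manifold, possibly a point,
with some $\mathbb{R}^k$, $k\geq0$. Since $\Hess f=\lambda g$ along the
Euclidean factor, $f$ is proper on $\tilde M$. A fiber of $\tilde M\to M$ is a
closed discrete subset of a level set of $f$, so it is finite.
\end{proof}

\begin{remark}
Munteanu and Sesum \cite{MS} showed that $\int_M|\Ric|^2\,dm$ is finite on every
complete shrinker. This is not needed for Theorem \ref{main}, but their
integration by parts can be run using only Morgan's theorem \cite{Morgan} that
$m(M)<\infty$ on a complete shrinker. Let $V=m(M)^{1/2}$, and let
$x=\|\eta^2\Ric\|$ and $y=\|\eta\nabla f\|$ be norms in $L^2(dm)$. We have
\begin{equation*}
\divf\bigl(\Ric(\nabla f)\bigr)=\lambda\,\scal-|\Ric|^2,\qquad
\divf\nabla f=n\lambda-\scal-|\nabla f|^2.
\end{equation*}
Integrating these against $\eta^4$ and $\eta^2$ respectively gives
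\begin{equation*}
x^2\leq\lambda\sqrt n\,Vx+4xy,\qquad y^2\leq n\lambda V^2+\sqrt n\,Vx+2Vy.
\end{equation*}
Hence $x\leq\lambda\sqrt n\,V+4y$ and $y^2\leq2n\lambda V^2+(4\sqrt n+2)Vy$, so
$x$ is bounded independently of $r$. The integral hypothesis can thus be
dropped, which recovers the classifications in \cite{CCZ} and \cite{Zhang}.
\end{remark}

\appendix

\section{Shrinking surfaces}

Here we prove the case of the two-dimensional classification
\cite{Hamilton88,BM} that was used above. The idea of comparing the two poles of
the Killing field $J\nabla f$ comes from Chen, Lu, and Tian \cite{CLT}. By using
its flow we avoid writing the metric in rotationally symmetric form.

\begin{proposition}
\label{surface}
A complete, simply connected shrinking gradient soliton $(N^2,g,f)$ with Gauss
curvature $K>0$ is a round sphere.
\end{proposition}

\begin{proof}
Here (\ref{grad}) says $\nabla K=K\nabla f$, so after adding a constant to $f$
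we have $K=e^f$. Thus $\Hess f=\mu(f)g$ with $\mu(s)=\lambda-e^s$. It follows
that $\nabla\frac12|\nabla f|^2=\mu(f)\nabla f$, and so
\begin{equation}
\tfrac12|\nabla f|^2=\lambda f-e^f+c \label{energy}
\end{equation}
for a constant $c$. In particular $f>-c/\lambda$. Hence $K>e^{-c/\lambda}$, and
$N$ is compact by Myers' theorem.

Suppose that $f$ is not constant, with minimum $a=f(p)$ and maximum $b=f(q)$.
Evaluating (\ref{energy}) at $p$ and $q$ gives $\int_a^b\mu(s)\,ds=0$. As $\mu$
is strictly decreasing, $\mu(a)>0$. As $\mu$ is strictly concave, the trapezoid
rule underestimates its integral, so $\mu(a)+\mu(b)<0$. Therefore
\begin{equation*}
0<\mu(a)<|\mu(b)|.
\end{equation*}

Orient $N$ and let $J$ be rotation by $\pi/2$. The field $X=J\nabla f$ is
Killing, since $\nabla X=\mu(f)J$ is skew-symmetric. Its flow $\varphi_t$ fixes
$p$ and $q$, and rotates the tangent planes there through the angles $t\mu(a)$
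and $t\mu(b)$. Take $t=2\pi/|\mu(b)|$. Then the isometry $\varphi_t$ fixes $q$
and $T_qN$, so it is the identity. But it rotates $T_pN$ through an angle
strictly between $0$ and $2\pi$. This contradiction shows that $f$, and hence
$K$, is constant.
\end{proof}

\end{document}
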